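\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}

\title{Volume, harmonic two-forms and the sharp sphere theorem in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal constant in the volume sphere theorem for sectional curvature in dimension four. A closed simply connected four-manifold with $\sec\ge1$ that is not homeomorphic to $S^4$ has volume at most $\pi^2/2$, with equality only for the Fubini--Study metric on $\CP^2$. If $b_2\ge2$, then the volume is at most $16\pi^2/33$. The proof combines a counting inequality for harmonic two-forms, the Gauss--Bonnet formula, and $\Spinc$ Dirac operators with prescribed curvature.
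\end{abstract}

\maketitle

\section{Introduction}

A positively curved manifold that is large enough must be a sphere. For the diameter, the optimal form of this principle is the theorem of Grove--Shiohama \cite{GS}: if $\sec\ge1$ and the diameter exceeds $\pi/2$, then the manifold is homeomorphic to a sphere. The projective spaces show that $\pi/2$ cannot be lowered.

\medskip

This paper concerns the corresponding problem for the volume: how large can the volume of a simply connected manifold with $\sec\ge1$ be if the manifold is not a sphere? The diameter sphere theorem and Bishop's inequality bound it by half the volume of the unit sphere. Work of Durumeric \cite{Dur}, under an upper curvature bound, and of Grove--Petersen \cite{GP}, in general, lowers this threshold by a small amount.

The natural candidate for the extremal manifold is much smaller. We normalize the Fubini--Study metric $g_\FS$ on $\CP^2$ by $1\le\sec\le4$. Then
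\[
 \Vol(\CP^2,g_\FS)=\frac{\pi^2}{2}=\frac3{16}\Vol(S^4).
\]
Our main theorem says that this is the optimal threshold in dimension four.

\begin{theoremx}\label{thm:A}
Let $(M,g)$ be a closed simply connected Riemannian four-manifold with $\sec_g\ge1$. If $M$ is not homeomorphic to $S^4$, then
\[
 \Vol(M,g)\le\frac{\pi^2}{2}.
\]
Moreover, equality holds if and only if $(M,g)$ is isometric to $(\CP^2,g_\FS)$.
\end{theoremx}

\begin{remark}
Luo--Wang \cite{LW} very recently obtained a sharp inequality involving the volume and the Euler characteristic of a positively curved four-manifold, with equality only for the Fubini--Study metric. We do not use their result, and we claim no priority for the case $b_2=1$ of Theorem~\ref{thm:A}, for which we give a spinorial proof. Our contribution lies in the estimates for arbitrary $b_2$, Theorems~\ref{thm:B} and~\ref{thm:C} below.
\end{remark}

\begin{remark}
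No upper curvature bound is assumed, in contrast with the pinching theorems of Bettiol--Kummer--Mendes \cite{BKM}. In the setting of positive Ricci curvature, Li--Miao--Zhang \cite{LMZ} also expect $\CP^2$ to have the second largest volume in dimension four. That question uses a different normalization and is not answered here.
\end{remark}

We also obtain a classification below the critical volume. Put
\[
 \theta(0)=0,\quad\theta(1)=1,\quad\theta(2)=2,\quad\theta(3)=\tfrac{13}{5},\qquad
 \theta(N)=\tfrac{7N+3}{10}\quad\text{for }N\ge4.
\]

\begin{theoremx}\label{thm:B}
Let $(M,g)$ be a closed simply connected Riemannian four-manifold with $\sec_g\ge1$. Then
\[
 \Vol(M,g)\le\frac{4\pi^2\,(b_2+2)}{3+15\,\theta(b^+)+15\,\theta(b^-)}.
\]
In particular, if $\Vol(M,g)>16\pi^2/33$, then $M$ is homeomorphic to $S^4$ or $\CP^2$.
\end{theoremx}

\begin{remark}
Theorem~\ref{thm:B} bounds $b_2$ explicitly as soon as the volume exceeds $\frac17\Vol(S^4)$. For example, $\Vol(M,g)\ge2\pi^2/5$ implies $b_2\le25$. We do not expect the constant $16\pi^2/33$ to be optimal.
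\end{remark}

Both theorems rest on an estimate that counts harmonic two-forms under a lower Ricci curvature bound. On an oriented four-manifold, consider the endomorphisms
\[
 P^\pm:=6W^\pm+(12-\scal_g)\id
\]
of $\Lambda^\pm$. They vanish on the unit sphere.

\begin{theoremx}\label{thm:C}
Let $(M,g)$ be a closed connected oriented four-manifold with $\Ric_g\ge3g$. Let $U\ge0$ be a continuous function such that the eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ of $P^+$ satisfy $\lambda_1\le U$ and $\lambda_2\le-U$. Then
\[
 \int_M U^2\ge144\,\theta(b^+)\Vol(M,g).
\]
\end{theoremx}

\begin{remark}
For $b^+=1$ this follows from the refined Kato inequality and the Sobolev inequality, in the spirit of Gursky \cite{Gur}, and equality holds for $g_\FS$. The point is the linear growth in $b^+$, with a constant large enough to compete with the Euler characteristic.
\end{remark}

To prove Theorem~\ref{thm:C}, we apply the Bochner formula to a whole basis of harmonic forms at once, against a matrix-valued weight that solves a nonlinear elliptic system. The choice of a matrix weight is modelled on the description of instanton zero modes in the ADHM construction; see \cite{Osb}. The resulting integral is estimated by a matrix version of an identity of Bidaut-V\'eron--V\'eron \cite{BVV}.

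\medskip

When $\sec\ge1$, the Gauss--Bonnet integrand dominates $U^2$, and Theorem~\ref{thm:B} follows. This gives the strict inequality in Theorem~\ref{thm:A} whenever $b_2\ge2$. For $b_2=1$ we bound the scalar curvature from above by means of a $\Spinc$ Dirac operator, and from below by means of the harmonic two-form.

\medskip

Section~\ref{sec:notation} fixes conventions. Section~\ref{sec:general} contains the pointwise curvature estimates and the proof of Theorem~\ref{thm:C}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:applications}.

\section{Notation and conventions}\label{sec:notation}

From now on $(M,g)$ is a closed connected oriented Riemannian four-manifold of volume $V$. Integrals are taken with respect to the Riemannian measure, and $\Delta=\dv\nabla$. The indices $a,b$ refer to an orthonormal frame and are summed when repeated. Matrices carry the Hilbert--Schmidt norm, and $|\omega|^2=\sum_{a<b}\omega_{ab}^2$ for two-forms.

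\subsection{Curvature}
The curvature operator $R$ is normalized to be the identity on the unit sphere. On $\Lambda^2=\Lambda^+\oplus\Lambda^-$ it has the form
\[
 R=\begin{pmatrix}A_+&B\\B^T&A_-\end{pmatrix},\qquad A_\pm=W^\pm+\frac{\scal_g}{12}\id.
\]
The Gauss--Bonnet and signature formulas \cite{Besse} read
\begin{equation}\label{eq:GB}
 8\pi^2\chi(M)=\int|A_+|^2+|A_-|^2-2|B|^2,\qquad
 12\pi^2\tau(M)=\int|W^+|^2-|W^-|^2.
\end{equation}
If $\Ric_g\ge3g$, then the Sobolev inequality of Ilias \cite{Ilias} gives
\begin{equation}\label{eq:sobolev}
 \int6|\nabla u|^2+12u^2\ge12\sqrt V\,\|u\|_{L^4}^2\qquad\text{for all }u\in H^1(M).
\end{equation}

\subsection{Harmonic two-forms}
For a harmonic self-dual form $\omega$, the Weitzenb\"ock formula $\nabla^*\nabla\omega=2W^+\omega-\frac13\scal_g\omega$ becomes
\begin{equation}\label{eq:bochner}
 3\nabla^*\nabla\omega+12\,\omega=P^+\omega.
\end{equation}
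Let $\Pi$ be the orthogonal projection of $T^*M\otimes\Lambda^+$ onto the kernel of the contraction to $T^*M$. Since $d^*\omega=0$, we have $\Pi\nabla\omega=\nabla\omega$.

An orthonormal basis $\varphi_1,\varphi_2,\varphi_3$ of $\Lambda_x^+$ determines anticommuting complex structures $J_i$ with K\"ahler forms $\sqrt2\varphi_i$. The contraction of $\xi=\sum_i\xi_i\otimes\varphi_i$ is $2^{-1/2}\sum_iJ_i\xi_i$, and therefore
\begin{equation}\label{eq:Pi}
 |\Pi\xi|^2=|\xi|^2-\frac13\Bigl|\sum_iJ_i\xi_i\Bigr|^2
 =\frac23|\xi|^2-\frac23\sum_{i<j}\langle J_i\xi_i,J_j\xi_j\rangle.
\end{equation}
Applied to decomposable $\xi$, this yields the refined Kato inequality $|\nabla\omega|^2\ge\frac32\bigl|\nabla|\omega|\bigr|^2$ of Seaman \cite{Sea}.

\subsection{\texorpdfstring{$\Spinc$}{Spin-c} Dirac operators}
Let $c\in H^2(M;\Z)$ be characteristic, and let $\eta$ be a closed two-form representing $c$. The determinant line bundle of an associated $\Spinc$ structure has a unitary connection with curvature $2\pi i\eta$. The chiral Dirac operator $\mathcal D^+$ has index $(c^2-\tau(M))/8$. The Lichnerowicz formula \cite[Appendix~D]{LM} shows that every $\psi\in\ker\mathcal D^+$ satisfies
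\begin{equation}\label{eq:lich}
 \int4|\nabla\psi|^2+\bigl(\scal_g-4\sqrt2\,\pi|\eta^+|\bigr)|\psi|^2\le0.
\end{equation}
Here we used that only $\eta^+$ acts on positive spinors, with operator norm $\sqrt2|\eta^+|$; see \cite{GL} or \cite[Lemma~3.1]{CHZ}.

\section{A general counting inequality for harmonic two-forms}\label{sec:general}

We first record what $\sec\ge1$ says about $P^\pm$ and the Gauss--Bonnet integrand. The Finsler--Thorpe trick is used in a similar way in \cite{BKM}.

\begin{lemma}\label{lem:algebra}
Suppose that $\sec_g\ge1$. Let $\lambda_1^\pm\ge\lambda_2^\pm\ge\lambda_3^\pm$ be the eigenvalues of $P^\pm$, and set $U_\pm:=\max\{\lambda_1^\pm,0\}$. Then $\lambda_2^\pm\le-U_\pm$ and $U_\pm\le\scal_g-12$. Moreover,
\[
 |A_+|^2+|A_-|^2-2|B|^2\ge6+\frac5{24}\bigl(U_+^2+U_-^2\bigr).
\]
\end{lemma}

\begin{proof}
By the Finsler--Thorpe trick \cite[Section~2]{BKM}, at each point there is $t\in\R$ such that $R-\id+t*$ is positive semidefinite. Let $a_1\ge a_2\ge a_3\ge0$ and $c_1\ge c_2\ge c_3\ge0$ be the eigenvalues of its diagonal blocks $A_+'$ and $A_-'$, and let $\bar a$ and $\bar c$ be their sums. Then
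\[
 2(\bar a+\bar c)=\scal_g-12,\qquad\bar a-\bar c=6t,\qquad
 \lambda_i^+=6a_i-4\bar a-2\bar c,\qquad\lambda_i^-=6c_i-4\bar c-2\bar a.
\]
Hence $\lambda_1^\pm\le2(\bar a+\bar c)$ and $\lambda_1^\pm+\lambda_2^\pm\le0$, which gives the first two assertions. Also $\lambda_1^++\lambda_1^-\le0$, so at most one of $U_+,U_-$ is nonzero.

By semidefiniteness, $B=(A_+')^{1/2}Z(A_-')^{1/2}$ for some $Z$ of operator norm at most one. In eigenbases the matrix $(Z_{ij}^2)$ is doubly substochastic, so
\[
 |B|^2=\sum_{i,j}a_ic_jZ_{ij}^2\le\sum_ia_ic_i.
\]
Expanding $A_\pm=A_\pm'+(1\mp t)\id$ and writing $d_i:=a_i-c_i$, we find
\[
 |A_+|^2+|A_-|^2-2|B|^2\ge6+2(\bar a+\bar c)+\sum_id_i^2-\frac16\Bigl(\sum_id_i\Bigr)^2.
\]
The last two terms have a nonnegative sum, which settles the case $U_+=U_-=0$.

Otherwise we may assume by symmetry that $U_+>0$. Put $y:=|d_2|+|d_3|$. Then
\[
 \tfrac12U_+=d_1-2(a_2+a_3)-(c_2+c_3)\le d_1-y.
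\]
In particular $0\le y\le d_1$, and hence
\[
 \sum_id_i^2-\frac16\Bigl(\sum_id_i\Bigr)^2\ge d_1^2-\frac16(d_1+y)^2\ge\frac56(d_1-y)^2\ge\frac5{24}U_+^2.\qedhere
\]
\end{proof}

\subsection{The matrix weight}
Let $k$ be a smooth function on $M$ with values in positive definite symmetric $N\times N$ matrices. We view $k$ as a metric on the trivial bundle $E=M\times\R^N$, and take adjoints and norms with respect to it. Set
\[
 \Gamma:=\tfrac12k^{-1}dk,\qquad D:=d+\Gamma,\qquad
 \kappa:=\tfrac14\sum_{a,b}\bigl|[\Gamma_a,\Gamma_b]\bigr|^2.
\]
Each $\Gamma_a$ is self-adjoint and $D$ is a metric connection. Since $d\Gamma=-2\Gamma\wedge\Gamma$, the tensor $D_a\Gamma_b$ is symmetric in $a,b$, and $D$ has curvature $F_{ab}=-[\Gamma_a,\Gamma_b]$. This is the formalism of \cite{Cor}. We write $\Gamma^2=\Gamma_a\Gamma_a$ and $\dv\Gamma=D_a\Gamma_a=\nabla_a\Gamma_a$.

\begin{lemma}\label{lem:identity}
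If $\Ric_g\ge3g$, then
\[
 \int\tr\bigl(2-\dv\Gamma-\Gamma^2\bigr)^2\ge4NV+\frac{20}3\int\kappa.
\]
\end{lemma}

\begin{proof}
Put $H_{ab}:=D_a\Gamma_b$, $Q_{ab}:=\frac12(\Gamma_a\Gamma_b+\Gamma_b\Gamma_a)$ and $\delta:=\dv\Gamma$. We have
\[
 D_aD_b\Gamma_a=D_b\delta+\Ric_{ab}\Gamma_a+[F_{ab},\Gamma_a],\qquad
 \tr\bigl(\Gamma_b[F_{ab},\Gamma_a]\bigr)=4\kappa.
\]
Integration by parts therefore gives
\[
 \int|H|^2=\int\tr\delta^2-\Ric_{ab}\tr(\Gamma_a\Gamma_b)-4\kappa,\qquad
 -2\int\langle H,Q\rangle=\int\tr(\delta\Gamma^2).
\]
Splitting $\Gamma_a\Gamma_b$ into its self-adjoint and skew-adjoint parts shows that $|Q|^2=\tr(\Gamma^2)^2-\kappa$.

Now integrate the Cauchy--Schwarz inequality $|H-Q|^2\ge\frac14\tr(\delta-\Gamma^2)^2$ and insert these three identities. The result is
\[
 \frac34\int\tr(\delta+\Gamma^2)^2\ge\int\Ric_{ab}\tr(\Gamma_a\Gamma_b)+5\kappa\ge\int3|\Gamma|^2+5\kappa.
\]
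Since $\int\tr(\delta+\Gamma^2)=\int|\Gamma|^2$, the lemma follows by expanding the square.
\end{proof}

\begin{lemma}\label{lem:existence}
Let $\rho$ be a smooth function on $M$ with values in positive semidefinite symmetric $N\times N$ matrices such that $\int\rho=V\id$. Then there is a smooth positive definite $k$ with
\begin{equation}\label{eq:system}
 2-\dv\Gamma-\Gamma^2=k^{-1}\rho.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in[0,1]$ put $\rho_t:=(1-t)\id+t\rho$. Equation \eqref{eq:system} with $\rho_t$ in place of $\rho$ is equivalent to
\begin{equation}\label{eq:system-t}
 2k-\tfrac12\Delta k+\tfrac14\nabla_ak\,k^{-1}\nabla_ak=\rho_t.
\end{equation}
We prove a priori estimates for its positive definite solutions. The constants $C$ depend only on $(M,g)$ and $\rho$.

\emph{Upper bound.} The quadratic term in \eqref{eq:system-t} is positive semidefinite. The maximum principle, applied to $v^Tkv$ for constant vectors $v$, gives $k\le\frac12\max_M\|\rho_t\|_{\mathrm{op}}\id$.

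\emph{Lower bound.} The trace of the equation is
\begin{equation}\label{eq:trace}
 \tfrac12\Delta\log\det k=2N-|\Gamma|^2-\tr(k^{-1}\rho_t),
 \quad\text{so}\quad
 \int|\Gamma|^2+\tr(k^{-1}\rho_t)=2NV.
\end{equation}
Let $\ell(x,y)$ be the integral of $2|\Gamma|$ along a minimizing geodesic from $x$ to $y$. Since $|d\log(v^Tkv)|\le2|\Gamma|$ for every $v\ne0$, we have
\[
 e^{-\ell(x,y)}k(y)\le k(x)\le e^{\ell(x,y)}k(y).
\]
The segment inequality \cite[Theorem~2.11]{CC} gives $\iint\ell\le C\int|\Gamma|\le C$. Fix a point $y$ with $\int\ell(\cdot,y)\le C$. For a Euclidean unit vector $v$, the function $v^T\rho_tv/V$ is a bounded probability density. Jensen's inequality thus yields
\[
 2NV\ge\int\frac{v^T\rho_tv}{v^Tkv}
 \ge\frac1{v^Tk(y)v}\int e^{-\ell(\cdot,y)}\,v^T\rho_tv\ge\frac{C^{-1}}{v^Tk(y)v}.
\]
Hence $k(y)\ge C^{-1}\id$, and so $\int\log\det k\ge-C$. As $\Delta\log\det k\le4N$, Green's representation formula gives $\log\det k\ge-C$ everywhere. Together with the upper bound, this proves $k\ge C^{-1}\id$.

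\emph{Gradient bound.} Suppose that $\max|\nabla k|$ is unbounded along a sequence of solutions. Rescale the metric so that this maximum equals one, and centre at a point where it is attained. By interior $W^{2,p}$ estimates, a subsequence converges in $C^1_{\mathrm{loc}}$ to a nonconstant smooth solution of
\[
 \Delta k=\tfrac12\partial_ak\,k^{-1}\partial_ak\quad\text{on }\R^4,\qquad C^{-1}\id\le k\le C\id.
\]
Each $v^Tkv$ is subharmonic, while $\Delta\log\det k=-2|\Gamma|^2\le0$.

The averages of $k$ over $B_r(x)$ therefore increase to a matrix $k_\infty\ge k(x)$ as $r\to\infty$. This limit does not depend on $x$ because $k$ is bounded. Since $k_\infty-k$ is positive semidefinite and its averages tend to zero, the averages of $\log\det k$ tend to $\log\det k_\infty$. Superharmonicity gives $\det k\ge\det k_\infty$. Thus $k\equiv k_\infty$, a contradiction.

\emph{Conclusion.} Consider the compact maps
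\[
 T_t(k):=\bigl(2-\tfrac12\Delta\bigr)^{-1}\bigl(\rho_t-\tfrac14\nabla_ak\,k^{-1}\nabla_ak\bigr)
\]
on the closure of the open set $\{\|k\|_{C^1}<C_0,\ k>C_0^{-1}\id\}$ of symmetric matrix functions. Their fixed points are smooth solutions of \eqref{eq:system-t}, so for large $C_0$ none lies on the boundary.

For $t=0$, the bound $k\le\frac12\id$ and \eqref{eq:trace} force $k=\frac12\id$. The derivative of $T_0$ vanishes at this point. Hence the Leray--Schauder degree equals one, and $T_1$ has a fixed point.
\end{proof}

\subsection{The weighted Bochner formula}
We are now ready for Theorem~\ref{thm:C}, whose statement we repeat.

\begin{theorem}\label{thm:count}
Suppose that $\Ric_g\ge3g$. Let $U\ge0$ be a continuous function such that the eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ of $P^+$ satisfy $\lambda_1\le U$ and $\lambda_2\le-U$. Then $\int U^2\ge144\,\theta(b^+)V$.
\end{theorem}

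\begin{proof}
We may assume that $N:=b^+\ge1$. Choose a basis $\omega_1,\dots,\omega_N$ of the harmonic self-dual forms with $\int\langle\omega_i,\omega_j\rangle=V\delta_{ij}$, and regard it as a bundle map $\Omega\colon E\to\Lambda^+$. Let $k$ be given by Lemma~\ref{lem:existence} for $\rho_{ij}=\langle\omega_i,\omega_j\rangle$. Then
\begin{equation}\label{eq:sigma}
 \sigma:=\Omega^*\Omega=k^{-1}\rho=2-\dv\Gamma-\Gamma^2.
\end{equation}
Let $\sigma_1\ge\sigma_2\ge\sigma_3\ge0$ be the eigenvalues of $\Omega\Omega^*$. The nonzero ones are those of $\sigma$. Put $e_2:=\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3$.

\emph{Step 1: completing the square.} Let $Z:=\nabla\Omega$ be the derivative with respect to the trivial connection on $E$. Thus $Z=D\Omega+\Omega\Gamma$ and $\Pi Z=Z$. Pair \eqref{eq:bochner} with $\Omega$ and integrate by parts, using $d(k^{-1})=-2\Gamma k^{-1}$. This gives
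\begin{equation}\label{eq:weighted}
 \int\frac13\langle P^+\Omega,\Omega\rangle-4\tr\sigma=\int|Z|^2-2\langle Z,\Omega\Gamma\rangle.
\end{equation}
Fix $p\in[1,2]$ and define $q\ge0$ by $p+Nq=2$. Write $\Gamma=G+\gamma\id$ with $G$ trace-free, and set
\[
 X:=p\Gamma+q(\tr\Gamma)\id=pG+2\gamma\id,\qquad Y:=\Gamma+X=(1+p)G+3\gamma\id.
\]
Since $\Pi Z=Z$, we have $|Z|^2\ge2\langle Z,\Omega Y\rangle-|\Pi(\Omega Y)|^2$. Since each $X_a$ is self-adjoint, we have $2\langle D_a\Omega,\Omega X_a\rangle=\tr(X_aD_a\sigma)$. The right-hand side of \eqref{eq:weighted} is therefore at least
\[
 \int2\langle Z,\Omega X\rangle-|\Pi(\Omega Y)|^2
 =\int\tr\bigl(\sigma(-D_aX_a+2\Gamma_aX_a)\bigr)-|\Pi(\Omega Y)|^2.
\]
By \eqref{eq:sigma} and $p+Nq=2$,
\[
 -D_aX_a=p\sigma+p\Gamma^2+\bigl(q\tr\sigma+q|\Gamma|^2-4\bigr)\id.
\]
The terms $-4\tr\sigma$ cancel, and we arrive at
\begin{equation}\label{eq:main}
 \frac13\int\langle P^+\Omega,\Omega\rangle\ge\int p\tr\sigma^2+q(\tr\sigma)^2+\mathcal Q,
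\end{equation}
where
\[
 \mathcal Q:=\tr\bigl(\sigma(p\Gamma^2+q|\Gamma|^2\id+2\Gamma_aX_a)\bigr)-|\Pi(\Omega Y)|^2.
\]

\emph{Step 2: the commutator term.} For a one-form $S$ with values in self-adjoint endomorphisms of $E$, define
\[
 \Xi(S):=|\Pi(\Omega S)|^2-\tfrac23\tr(\sigma S^2).
\]
Since $|\Omega S|^2=\tr(\sigma S^2)$, we have $\Xi(S)\le\frac13\tr(\sigma S^2)$.

At a given point, choose orthonormal bases $(v_i)$ of $E$ and $(\varphi_i)$ of $\Lambda^+$ with $\Omega v_i=\sqrt{\sigma_i}\varphi_i$ for $i\le\min\{N,3\}$ and $\Omega v_i=0$ for $i>3$. Then $\Omega Sv_l=\sum_i\sqrt{\sigma_i}\,S_{il}\otimes\varphi_i$. If $\{i,j,n\}=\{1,2,3\}$, then $\langle J_i\alpha,J_j\beta\rangle=\pm\sqrt2\langle\varphi_n,\alpha\wedge\beta\rangle$, with a sign independent of $\alpha$ and $\beta$. Summing \eqref{eq:Pi} over $l$ gives
\begin{equation}\label{eq:Xi}
 \Xi(S)=\frac{2\sqrt2}3\sum_{i<j\le\min\{N,3\}}\pm\sqrt{\sigma_i\sigma_j}\,\bigl\langle\varphi_n,(S\wedge S)_{ij}\bigr\rangle.
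\end{equation}
Thus $\Xi(S)$ depends linearly on $S\wedge S$. In particular, $\Xi(G)=\Xi(\Gamma)$ and $\Xi(Y)=(1+p)^2\Xi(\Gamma)$.

We have $\sum_{i<j}|(\Gamma\wedge\Gamma)_{ij}|^2=\kappa$. Cyclicity of the trace gives $\tr(\Gamma\wedge\Gamma\wedge\Gamma\wedge\Gamma)=0$, so the self-dual and anti-self-dual parts each contribute $\kappa/2$ to this sum. By \eqref{eq:Xi} and the Cauchy--Schwarz inequality,
\[
 |\Xi(\Gamma)|\le\tfrac23\sqrt{e_2\kappa}.
\]

Now expand $\mathcal Q$ in terms of $G$ and $\gamma$. The coefficient of $|\gamma|^2\tr\sigma$ is $p+(2-p)+4-6=0$. The coefficient of $\gamma_a\tr(\sigma G_a)$ is $2p+(4+2p)-4(1+p)=0$. What remains is
\[
 \mathcal Q=\tfrac13(2p-1)(2-p)\tr(\sigma G^2)+q|G|^2\tr\sigma-(1+p)^2\Xi(\Gamma).
\]
Discarding the middle term and using $\frac13\tr(\sigma G^2)\ge\Xi(\Gamma)$, we conclude that
\begin{equation}\label{eq:Q}
 \mathcal Q\ge-m\,\Xi(\Gamma)\ge-\tfrac23m\sqrt{e_2\kappa},\qquad m:=3p^2-3p+3.
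\end{equation}

\emph{Step 3: the potential term.} The hypothesis on $P^+$ implies
\[
 \langle P^+\Omega,\Omega\rangle=\tr(P^+\Omega\Omega^*)\le\sum_i\lambda_i\sigma_i\le U(\sigma_1-\sigma_2).
\]
Put $\nu:=2$ if $N\le2$ and $\nu:=1$ if $N\ge3$. Then $(\sigma_1-\sigma_2)^2\le\tr\sigma^2-\nu e_2$. Indeed, in the first case $\sigma_3=0$, and in the second $\tr\sigma^2-e_2=\frac12\sum_{i<j}(\sigma_i-\sigma_j)^2$. With $\mu:=3(p+q)$ we obtain
\[
 2\mu\langle P^+\Omega,\Omega\rangle\le U^2+\mu^2(\tr\sigma^2-\nu e_2).
\]
Combining this with \eqref{eq:main}, \eqref{eq:Q} and $(\tr\sigma)^2=\tr\sigma^2+2e_2$ yields
\begin{align*}
 \int U^2&\ge\int\mu^2\tr\sigma^2+(\nu\mu^2+12\mu q)\,e_2-4\mu m\sqrt{e_2\kappa}\\
 &\ge\mu^2\int\Bigl(\tr\sigma^2-\frac{4m^2}{\nu\mu^2+12\mu q}\,\kappa\Bigr).
\end{align*}
By \eqref{eq:sigma} and Lemma~\ref{lem:identity}, it follows that
\begin{equation}\label{eq:final}
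 \int U^2\ge144\cdot\frac{N(p+q)^2}4\,V
 \qquad\text{provided that}\qquad
 m^2\le15(p+q)\bigl(\nu(p+q)+4q\bigr).
\end{equation}

\emph{Step 4: choice of parameters.} If $N\le2$, take $p=2$ and $q=0$. The condition in \eqref{eq:final} reads $81\le120$, and $N(p+q)^2/4=N$.

If $N=3$, take $p=\frac95$ and $q=\frac1{15}$. Then $m=7.32$, the condition holds because $m^2<54<\frac{896}{15}$, and $N(p+q)^2/4=\frac{196}{75}>\frac{13}5$.

If $N\ge4$, take $p=\frac{17}{10}$ and $q=\frac3{10N}$. Then $m=6.57$, the condition holds because $m^2<43.2<15p^2$, and
\[
 \frac{N(p+q)^2}4\ge\frac{289N+102}{400}\ge\frac{7N+3}{10}.\qedhere
\]
\end{proof}

\section{Geometric applications}\label{sec:applications}

In this section $M$ is simply connected and $\sec_g\ge1$. In particular $\Ric_g\ge3g$ and $\chi(M)=b_2+2$. By Freedman's classification \cite{Fre}, $M$ is homeomorphic to $S^4$ if $b_2=0$ and to $\CP^2$ if $b_2=1$.

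\subsection{Second Betti number at least two}
The next statement implies Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:large}
We have
\[
 8\pi^2(b_2+2)\ge\bigl(6+30\,\theta(b^+)+30\,\theta(b^-)\bigr)V.
\]
If $b_2\ge2$, then $V\le16\pi^2/33$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:algebra}, Theorem~\ref{thm:count} applies with $U=U_+$. After reversing the orientation it also applies with $U=U_-$. Hence \eqref{eq:GB} and Lemma~\ref{lem:algebra} give
\[
 8\pi^2(b_2+2)\ge6V+\frac5{24}\int\bigl(U_+^2+U_-^2\bigr)
 \ge6V+30\bigl(\theta(b^+)+\theta(b^-)\bigr)V.
\]
The number $\theta(N)-\frac{11}{20}N$ equals $0$ for $N=0$, equals $\frac9{20}$ for $N=1$, and is at least $\frac9{10}$ for $N\ge2$. If $b_2\ge2$, then the right-hand side is therefore at least $\frac{33}2(b_2+2)V$.
\end{proof}

\subsection{Second Betti number one}
Assume that $b_2=1$, and orient $M$ so that $b^+=1$. Let $\omega$ be the harmonic representative of a generator $x$ of $H^2(M;\Z)$. It is self-dual and $\int|\omega|^2=1$.

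The following lemma is the positive scalar curvature case of an inequality of LeBrun \cite{LeB}. We prove it with the linear Dirac operator, as in Gursky--LeBrun \cite{GL}. As in \cite{CHZ}, we use the freedom to prescribe the curvature form within its cohomology class.

\begin{lemma}\label{lem:dirac}
If $f>0$ is smooth and $h:=\scal_g-6\Delta f/f$ is positive, then
\[
 \int h\,|\omega|\le12\sqrt2\,\pi.
\]
\end{lemma}

\begin{proof}
The metric $f^2g$ has scalar curvature $f^{-2}h$. The form $\omega$ is also harmonic for this metric, and $\int h|\omega|$ is the integral of the scalar curvature times the length of $\omega$, all computed in $f^2g$. Since we shall only use positivity of the scalar curvature, we may assume $f=1$.

Suppose that the inequality fails. For small $\varepsilon>0$ there is then $\lambda\in(0,1)$ such that
\[
 \beta:=\frac{\lambda\scal_g}{4\sqrt2\,\pi}\cdot\frac{\omega}{\sqrt{|\omega|^2+\varepsilon}}
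 \qquad\text{satisfies}\qquad\int\langle\beta,\omega\rangle=3.
\]
The self-dual form $\beta-3\omega$ is orthogonal to all harmonic forms. By Hodge theory it equals $(d\alpha)^+$ for a one-form $\alpha$. Thus $\eta:=3\omega+d\alpha$ represents the characteristic class $3x$, and $4\sqrt2\,\pi|\eta^+|<\scal_g$ everywhere. By \eqref{eq:lich}, the associated operator $\mathcal D^+$ is injective. This is impossible because its index is $(9-1)/8=1$.
\end{proof}

Together with Theorem~\ref{thm:large}, the next result proves Theorem~\ref{thm:A}, since $16/33<1/2$.

\begin{theorem}\label{thm:one}
If $b_2=1$, then $V\le\pi^2/2$, with equality if and only if $(M,g)$ is isometric to $(\CP^2,g_\FS)$.
\end{theorem}

\begin{proof}
Put $u:=|\omega|^{1/2}$, $u_\varepsilon:=(|\omega|^2+\varepsilon)^{1/4}$ and $L:=-6\Delta+12$. Note that $\|u\|_{L^4}=1$.

The functions $f_\varepsilon:=L^{-1}(u_\varepsilon^3)$ are smooth and positive, and they converge uniformly to $f:=L^{-1}(u^3)>0$. Moreover,
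\[
 \scal_g-6\Delta f_\varepsilon/f_\varepsilon=u_\varepsilon^3/f_\varepsilon+\scal_g-12>0.
\]
Applying Lemma~\ref{lem:dirac} and letting $\varepsilon\to0$, we obtain
\[
 \int\frac{u^5}f+\int(\scal_g-12)\,u^2\le12\sqrt2\,\pi.
\]
By \eqref{eq:sobolev} and H\"older's inequality,
\[
 \int u^3f=\int fLf\ge12\sqrt V\,\|f\|_{L^4}^2\ge12\sqrt V\Bigl(\int u^3f\Bigr)^2.
\]
The Cauchy--Schwarz inequality then gives $\int u^5/f\ge(\int u^3f)^{-1}\ge12\sqrt V$. Hence
\begin{equation}\label{eq:upper}
 \int(\scal_g-12)\,u^2\le12\sqrt2\,\pi-12\sqrt V.
\end{equation}

For the opposite bound, \eqref{eq:bochner} implies
\begin{equation}\label{eq:pointwise}
 \tfrac32\Delta|\omega|^2\ge3|\nabla\omega|^2+(12-U_+)|\omega|^2.
\end{equation}
The refined Kato inequality gives $|\nabla\omega|^2\ge6u_\varepsilon^2|\nabla u_\varepsilon|^2$, and $\int u_\varepsilon^{-2}\Delta|\omega|^2=8\int|\nabla u_\varepsilon|^2$. Dividing \eqref{eq:pointwise} by $u_\varepsilon^2$ and integrating, we find
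\[
 6\int|\nabla u_\varepsilon|^2\le\int(U_+-12)\,u_\varepsilon^{-2}|\omega|^2.
\]
Letting $\varepsilon\to0$ shows that $u\in H^1(M)$. With Lemma~\ref{lem:algebra} and \eqref{eq:sobolev}, it also shows that
\begin{equation}\label{eq:lower}
 \int(\scal_g-12)\,u^2\ge\int U_+u^2\ge\int6|\nabla u|^2+12u^2\ge12\sqrt V.
\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lower} yields $24\sqrt V\le12\sqrt2\,\pi$, that is, $V\le\pi^2/2$.

Suppose now that $V=\pi^2/2$. Then every inequality in \eqref{eq:lower} is an equality. In particular, $u$ is a bounded nonnegative extremal for \eqref{eq:sobolev}, so a multiple of $u$ is a smooth positive solution of $-\Delta w+2w=w^3$. By \cite[Theorem~6.1]{BVV}, if $\Ric_g\ge3g$ and $(M,g)$ is not conformally diffeomorphic to the round sphere, then every such solution is constant. Hence $|\omega|$ is constant.

Now \eqref{eq:pointwise} gives $U_+\ge12$ everywhere, while \eqref{eq:lower} says that $U_+$ and $\scal_g-12$ both have mean value $12$. Since $U_+\le\scal_g-12$, it follows that
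\[
 U_+\equiv12,\qquad\scal_g\equiv24,\qquad\nabla\omega=0.
\]
Thus $g$ is K\"ahler, and $W^+$ has eigenvalues $(4,-2,-2)$.

The signature formula in \eqref{eq:GB} becomes $12\pi^2=24V-\int|W^-|^2$, so $W^-=0$. The Gauss--Bonnet formula then becomes $24\pi^2=48V-2\int|B|^2$, so $B=0$. Therefore $g$ has constant holomorphic sectional curvature $4$. As $M$ is simply connected, it is isometric to $(\CP^2,g_\FS)$. Conversely, $g_\FS$ has $\sec\ge1$ and volume $\pi^2/2$.
\end{proof}

\begin{remark}
If a closed connected four-manifold with $\sec\ge1$ is not simply connected, then by Synge's theorem it is nonorientable with fundamental group $\Z/2$. Its universal cover has an orientation-reversing isometry, so $b^+=b^-$ there. By Theorem~\ref{thm:large}, this cover is homeomorphic to $S^4$ whenever the volume of the quotient exceeds $8\pi^2/33$.
\end{remark}

\end{document}
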